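\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\UD}{\mathbb D}
\newcommand{\UC}{\partial\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\Real}{\mathbb R}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Gumenyuk--Prokhorov value region]{An elementary proof of the Gumenyuk--Prokhorov theorem on univalent self-maps with two boundary fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gumenyuk and Prokhorov determined all values $f(z_0)$ of univalent self-maps of the unit disk with Denjoy--Wolff point $1$ and a boundary fixed point $-1$ at which $f'(-1)=e^T$. We give a short proof of their theorem, and of their description of the extremal maps, that needs neither a parametric representation of the class nor optimal control.
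\end{abstract}

\maketitle

\section{Introduction}

Cowen and Pommerenke~\cite{CP} showed that angular derivatives at boundary fixed points strongly constrain a holomorphic self-map of the unit disk $\UD:=\{z:|z|<1\}$, and that univalence strengthens these constraints. Further sharp estimates for univalent maps can be found in \cite{AV,CDV,FLSV,PV}.

This paper concerns a theorem of Gumenyuk and Prokhorov~\cite{GP} which describes a whole value region. For $T>0$, let $\mathfrak U(T)$ be the class of all $f\in\Hol(\UD,\UD)$, other than the identity, such that
\begin{itemize}
\item[(i)] $f$ is univalent;
\item[(ii)] $1$ is the Denjoy--Wolff point of $f$;
\item[(iii)] $f$ has a boundary regular fixed point at $-1$, with angular derivative $e^T$.
\end{itemize}
The terminology is recalled in Section~\ref{S_selfmaps}. The region is described in the coordinate $\ell(z):=\log\frac{1+z}{1-z}$, which ranges over the strip $\mathbb S:=\{\zeta:|\im\zeta|<\pi/2\}$. Given $z_0\in\UD$, write $\zeta_0=x_0+iy_0:=\ell(z_0)$ and put
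\begin{gather*}
a_\pm:=e^{-T/2}\sin y_0\pm(1-e^{-T/2}),\qquad
R(a):=\log\frac{1-a}{1-a_+}\,\log\frac{1+a}{1+a_-},\\
V(\zeta_0,T):=\Big\{x+iy\in\mathbb S:\ a_-\le\sin y\le a_+,\ \big|x-x_0-\tfrac T2\big|\le\sqrt{R(\sin y)}\Big\}.
\end{gather*}

\begin{theorem}[{\cite[Theorem 1]{GP}}]\label{TH_main}
For all $z_0\in\UD$ and $T>0$,
\[
\{f(z_0):f\in\mathfrak U(T)\}=\mathcal V(z_0,T):=\ell^{-1}\big(V(\zeta_0,T)\big)\setminus\{z_0\}.
\]
\end{theorem}

Our aim is an elementary proof of this theorem. It starts from the observation that the inequalities defining $V(\zeta_0,T)$ say that a single $2\times2$ matrix is positive semidefinite. This matrix is an increment $M(\zeta,T)-M(\zeta_0,0)$ of an explicit diffeomorphism~$M$. The condition is necessary because composition with a univalent self-map does not increase the Dirichlet integral. It is sufficient because the straight segment between the two matrices is a trajectory of a flow that produces a map of the class~$\mathfrak U(T)$. Interior and boundary points of the region are reached by the same construction.

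The equality case of the argument also recovers the extremal maps. Let $K(z):=z/(1-z)^2$. For $0<\lambda<1$, the Pick function $P_\lambda:=K^{-1}\circ(\lambda K)$ maps $\UD$ onto $\UD$ with a radial slit.

\begin{theorem}[{\cite[Theorem 2]{GP}}]\label{TH_extremal}
Each $z_1\in\partial\mathcal V(z_0,T)\setminus\{z_0\}$ is the value at $z_0$ of exactly one $f\in\mathfrak U(T)$. If $\ell(z_1)=\zeta_0+T$, this map is the automorphism $\ell^{-1}\circ(\ell+T)$. In all other cases $f'(1)=1$, and $\UD\setminus f(\UD)$ is a slit along an analytic Jordan arc orthogonal to~$\UC$. The map $f$ has the form $h_1\circ P_\lambda\circ h_2$ with $h_1,h_2\in\Aut(\UD)$, $0<\lambda<1$, precisely when $\ell(z_1)=x_0+\frac T2+i\arcsin a_\pm$.
\end{theorem}

The only earlier proof of these theorems that we know is the one in~\cite{GP}. Like the work on other value regions in \cite{KS,RS}, it uses Loewner's method. It rests on Gumenyuk's theorem~\cite{Gum} that \emph{every} member of $\mathfrak U(T)$ is generated by a Loewner--Kufarev equation of a special form. Pontryagin's maximum principle is applied in the larger class $f'(-1)\le e^T$, the resulting Hamiltonian system is integrated, and a further step returns to $\mathfrak U(T)$. For Theorem~\ref{TH_extremal}, regularity results for Loewner slits are needed as well. None of this is used below.

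The two tools that we do use are not new, although we prove them in full. Proposition~\ref{PR_area} is an inequality of Grunsky--Nehari type~\cite{Nehari} for the classical square root transform. Inequalities of this type were applied to angular derivatives by Cowen and Pommerenke~\cite{CP} and by Pommerenke and Vasil'ev~\cite{PV}. The Hilbert space approach to them is associated with de~Branges, see~\cite{RR}, and Li~\cite{Li} used it for boundary fixed points. The equation in Proposition~\ref{PR_flow} belongs to the family considered in \cite{Gum,GP}; we need only the easy fact that it produces maps in $\mathfrak U(T)$. Finally, the bounds $a_-\le\sin y\le a_+$ go back to Frolova, Levenshtein, Shoikhet and Vasil'ev~\cite{FLSV}, who used extremal length; see Remark~\ref{RM_FLSV}. What we add is the matrix form of the problem, which identifies the full region with one area inequality, and the construction by straight segments.

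\section{Holomorphic self-maps of the unit disk}\label{S_selfmaps}

We quote two classical theorems; see \cite[\S\S1.2--1.3]{Abate}. Let $f\in\Hol(\UD,\UD)$. A point $\sigma\in\UC$ is a \emph{regular contact point} of $f$ if the angular limit $f(\sigma)$ exists and lies on $\UC$, and the angular derivative
\[
f'(\sigma):=\angle\lim_{z\to\sigma}\frac{f(z)-f(\sigma)}{z-\sigma}
\]
exists and is finite. If also $f(\sigma)=\sigma$, it is a \emph{boundary regular fixed point}.

The Julia--Wolff--Carath\'eodory theorem states that $\sigma$ is a regular contact point if and only if $\liminf_{z\to\sigma}(1-|f(z)|)/(1-|z|)<\infty$, and that in this case
\begin{equation}\label{EQ_JWC}
\lim_{r\to1^-}\frac{1-|f(r\sigma)|}{1-r}=\sigma\overline{f(\sigma)}f'(\sigma)=|f'(\sigma)|>0.
\end{equation}

By the Denjoy--Wolff theorem, a self-map without fixed points in $\UD$ has exactly one boundary regular fixed point $\tau$ with $f'(\tau)\le1$, called its \emph{Denjoy--Wolff point}. Thus condition~(ii) means that $f$ has no fixed point in $\UD$ and that $1$ is a boundary regular fixed point with $f'(1)\le1$.

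\section{An area inequality and a flow}\label{S_tools}

For $|a|\le1$ and $z\in\UD$, put
\[
k_a(z):=\log\frac{1+\bar az}{1-\bar az}=2\sum_{n\text{ odd}}\frac{\bar a^nz^n}{n}.
\]

\begin{proposition}\label{PR_area}
Let $\alpha_1=\beta_1=1$, and let $\alpha_2,\beta_2\in\UC$ have positive imaginary parts. Suppose that $\varphi\in\Hol(\UD,\UD)$ is univalent, $\varphi(0)=0$, and $\alpha_j^2$ is a regular contact point with $\varphi(\alpha_j^2)=\beta_j^2$ for $j=1,2$. Then for all $\mu_1,\mu_2\in\Real$,
\[
E:=\sum_{j=1}^2\mu_j^2\log|\varphi'(\alpha_j^2)|
+2\mu_1\mu_2\bigg(\log\Big|\frac{1+\alpha_2}{1-\alpha_2}\Big|-\log\Big|\frac{1+\beta_2}{1-\beta_2}\Big|\bigg)\ge0.
\]
\end{proposition}

\begin{proof}
The square root transform $g(z):=z\sqrt{\varphi(z^2)/z^2}$ is an odd univalent self-map of $\UD$. As $r\to1^-$, $g(r\alpha_j)$ tends to $\beta_j$ or to $-\beta_j$. Choose the branch of the root so that $g(r)\to1$. Then $g$ maps the diameter $(-1,1)$ onto a crosscut of $\UD$ running from $-1$ to $1$. The part of $\UD$ to the left of this crosscut is bounded by the crosscut and the upper unit semicircle. Being injective and orientation preserving, $g$ maps the upper half-disk into that part. Hence $g(r\alpha_j)\to\beta_j$ for both $j=1$ and $j=2$.

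For odd functions $u=\sum u_nz^n$ and $v=\sum v_nz^n$ with finite Dirichlet integral, set
\[
\langle u,v\rangle:=\frac1{2\pi}\iint_\UD u'\,\overline{v'}\,\di x\,\di y=\frac12\sum_n nu_n\overline{v_n}.
\]
The series gives $\langle u,k_a\rangle=u(a)$ for $a\in\UD$. Since $g$ is injective, a change of variables in the integral gives $\|u\circ g\|\le\|u\|$.

For $0<r<1$, let $u_r:=\sum_j\mu_jk_{g(r\alpha_j)}$ and $v_r:=\sum_j\mu_jk_{r\alpha_j}$. Then $\langle u_r\circ g,v_r\rangle=\sum_j\mu_ju_r(g(r\alpha_j))=\|u_r\|^2$, and therefore
\begin{equation}\label{EQ_area}
\begin{split}
0\le\|u_r\circ g-v_r\|^2&\le\|v_r\|^2-\|u_r\|^2\\
&=\sum_{j,l=1}^2\mu_j\mu_l\re\Big(k_{r\alpha_j}(r\alpha_l)-k_{g(r\alpha_j)}\big(g(r\alpha_l)\big)\Big).
\end{split}
\end{equation}
Let $r\to1^-$. The coefficient of $\mu_j^2$ is
\[
\log\frac{1+r^2}{1+|\varphi(r^2\alpha_j^2)|}+\log\frac{1-|\varphi(r^2\alpha_j^2)|}{1-r^2},
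\]
which tends to $\log|\varphi'(\alpha_j^2)|$ by~\eqref{EQ_JWC}. Each of the two mixed coefficients tends to $\log\big|\frac{1+\alpha_2}{1-\alpha_2}\big|-\log\big|\frac{1+\beta_2}{1-\beta_2}\big|$. So the sum in~\eqref{EQ_area} tends to $E$, and $E\ge0$.
\end{proof}

\begin{remark}\label{RM_equality}
If $E=0$, then \eqref{EQ_area} shows that $u_r\circ g-v_r\to0$ in norm, and hence pointwise. Consequently,
\begin{equation}\label{EQ_equality}
u\circ g=v,\qquad\text{where}\quad u:=\mu_1k_{\beta_1}+\mu_2k_{\beta_2},\quad v:=\mu_1k_{\alpha_1}+\mu_2k_{\alpha_2}.
\end{equation}
This is needed only for Theorem~\ref{TH_extremal}.
\end{remark}

The function $H(z):=e^{\ell(z)}=(1+z)/(1-z)$ maps $\UD$ onto $\UH:=\{w:\re w>0\}$. A dot denotes differentiation in~$t$.

\begin{proposition}\label{PR_flow}
Let $c:[0,T]\to\mathbb C\setminus\{0\}$ be continuous, with $\re c\ge0$. Then every solution of
\begin{equation}\label{EQ_flow}
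\dot w=\frac{w}{1+c(t)w}
\end{equation}
with $w(0)\in\UH$ exists on $[0,T]$ and stays in $\UH$. If $F$ denotes the map $w(0)\mapsto w(T)$, then $f:=H^{-1}\circ F\circ H\in\mathfrak U(T)$.
\end{proposition}

\begin{proof}
For $w\in\UH$, the right-hand side $G(w,t)=(1/w+c(t))^{-1}$ has positive real part, so $\re w$ increases along solutions. Moreover, $G$ is bounded on $\{\re w\ge\varepsilon\}\times[0,T]$ for each $\varepsilon>0$, because it is continuous there and tends to $1/c(t)$ uniformly as $w\to\infty$. Hence the solutions exist on $[0,T]$. By uniqueness and holomorphic dependence on initial values, $F$ is univalent. This gives~(i).

Since $\re F(w)>\re w$, the map $f$ has no fixed point in $\UD$. For $w=H(r)$, $0<r<1$, the same inequality says that $f(r)$ lies in the disk with diameter $[r,1]$. Thus $|f(r)|>r$, and $f(r)\to1$ as $r\to1^-$. By the Julia--Wolff--Carath\'eodory theorem, $1$ is a boundary regular fixed point with $f'(1)\le1$. This gives~(ii).

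Finally, $G(\cdot,t)$ is holomorphic in the disk $|w|<1/\max|c|$, with $G(0,t)=0$ and $\partial_wG(0,t)=1$. Hence $F$ extends holomorphically to a neighbourhood of $0=H(-1)$, with $F(0)=0$ and $F'(0)=e^T$. This gives~(iii).
\end{proof}

\section{Proof of the main results}\label{S_proofs}

For $\zeta=x+iy\in\mathbb S$ and $t\in\Real$, define
\[
M(\zeta,t):=\begin{pmatrix}\frac t2+\log(1-\sin y)&x-\frac t2\\[.5ex] x-\frac t2&\frac t2+\log(1+\sin y)\end{pmatrix}.
\]
This is a diffeomorphism of $\mathbb S\times\Real$ onto the space of real symmetric $2\times2$ matrices. Indeed, its inverse is given by
\begin{equation}\label{EQ_inverse}
e^{t/2}=\frac{e^{M_{11}}+e^{M_{22}}}2,\qquad \sin y=\tanh\frac{M_{22}-M_{11}}2,\qquad x=M_{12}+\frac t2.
\end{equation}
Given $z_1\in\UD$, write $\zeta_1=x_1+iy_1:=\ell(z_1)$ and
\[
A=\begin{pmatrix}p&d\\ d&q\end{pmatrix}:=M(\zeta_1,T)-M(\zeta_0,0).
\]
Since $1\mp a_\pm=e^{-T/2}(1\mp\sin y_0)$, we have
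\[
p=\log\frac{1-\sin y_1}{1-a_+},\qquad q=\log\frac{1+\sin y_1}{1+a_-},\qquad d=x_1-x_0-\frac T2.
\]
The condition $\zeta_1\in V(\zeta_0,T)$ therefore reads $p\ge0$, $q\ge0$, $d^2\le pq$. In other words,
\begin{equation}\label{EQ_psd}
\zeta_1\in V(\zeta_0,T)\quad\Longleftrightarrow\quad A\text{ is positive semidefinite}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TH_main}]
\emph{Necessity.} Let $f\in\mathfrak U(T)$ and $z_1:=f(z_0)$. By~(ii), $z_1\ne z_0$. The automorphisms
\[
m_j(z):=\frac{1-\bar z_j}{1-z_j}\cdot\frac{z-z_j}{1-\bar z_jz},\qquad j=0,1,
\]
satisfy $m_j(z_j)=0$, $m_j(1)=1$, and
\[
m_j(-1)=-e^{2iy_j},\qquad |m_j'(\pm1)|=\frac{1-|z_j|^2}{|1\mp z_j|^2}=e^{\pm x_j}\cos y_j.
\]
Hence Proposition~\ref{PR_area} applies to $\varphi:=m_1\circ f\circ m_0^{-1}$, with $\alpha_2:=ie^{iy_0}$ and $\beta_2:=ie^{iy_1}$. By the chain rule and the identity $\log(\cos y_1/\cos y_0)=(p+q-T)/2$,
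\[
\log|\varphi'(\alpha_1^2)|=\frac{p+q}2+d+\log f'(1),\qquad
\log|\varphi'(\alpha_2^2)|=\frac{p+q}2-d.
\]
Since $\big|\frac{1+ie^{iy}}{1-ie^{iy}}\big|^2=\frac{1-\sin y}{1+\sin y}$, the mixed term of $E$ is $\mu_1\mu_2(q-p)$. Thus for all real $\mu_1,\mu_2$,
\begin{equation}\label{EQ_key}
0\le2E=\nu^{\mathsf T}A\nu+2\mu_1^2\log f'(1),\qquad
\nu:=\begin{pmatrix}\mu_1-\mu_2\\ \mu_1+\mu_2\end{pmatrix}.
\end{equation}
As $f'(1)\le1$, the matrix $A$ is positive semidefinite. By~\eqref{EQ_psd}, $z_1\in\mathcal V(z_0,T)$.

\smallskip
\emph{Sufficiency.} Let $z_1\in\mathcal V(z_0,T)$, so that $A$ is positive semidefinite and $\zeta_1\ne\zeta_0$. If $\zeta_1=\zeta_0+T$, take $f:=\ell^{-1}\circ(\ell+T)$. Assume now that $\zeta_1\ne\zeta_0+T$.

Consider the preimage under $M$ of the segment $M(\zeta_0,0)+sA$, $0\le s\le1$. By~\eqref{EQ_inverse}, its $t$-coordinate satisfies
\[
2e^{t/2}=(1-\sin y_0)e^{sp}+(1+\sin y_0)e^{sq}.
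\]
Here $p,q\ge0$, and they are not both zero because $T>0$. So $\di t/\di s>0$, and we may use $t$ as the parameter. We obtain a smooth path $\zeta(t)=x(t)+iy(t)$, $0\le t\le T$, from $\zeta_0$ to $\zeta_1$, such that
\[
B(t):=\frac{\di}{\di t}M(\zeta(t),t)=
\begin{pmatrix}\frac12-\frac{\dot y\cos y}{1-\sin y}&\dot x-\frac12\\[.7ex] \dot x-\frac12&\frac12+\frac{\dot y\cos y}{1+\sin y}\end{pmatrix}
\]
is a positive multiple of $A$ for every $t$.

The velocity $\dot\zeta$ never equals $0$ or $1$. Indeed, suppose that $\dot\zeta(t_*)=\varepsilon\in\{0,1\}$. Then $M(\zeta_0+\varepsilon t,t)=M(\zeta_0,0)+tB(t_*)$ for all real~$t$. This line contains our segment, so the injectivity of $M$ gives $\zeta_1=\zeta_0+\varepsilon T$, which is excluded.

Put $w(t):=e^{\zeta(t)}\in\UH$. By what we have just shown,
\[
c:=\frac1{\dot w}-\frac1w=\frac{1-\dot\zeta}{w\dot\zeta}
\]
is continuous and has no zeros on $[0,T]$. By the definition of $c$, the function $w$ solves~\eqref{EQ_flow}. Furthermore,
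\[
0\le\det B=\dot x-\dot y\tan y-|\dot\zeta|^2
=\frac{\re\dot w}{\re w}-\frac{|\dot w|^2}{|w|^2}
=\frac{|\dot w|^2}{\re w}\,\re c .
\]
So $\re c\ge0$, and Proposition~\ref{PR_flow} yields a map $f\in\mathfrak U(T)$. Since $w(0)=H(z_0)$ and $w(T)=H(z_1)$, we have $f(z_0)=z_1$.
\end{proof}

\begin{remark}\label{RM_FLSV}
The derivation of~\eqref{EQ_key} is valid for any univalent self-map with boundary regular fixed points $\pm1$, with $T:=\log f'(-1)\in\Real$. The choices $(\mu_1,\mu_2)=(1,\pm1)$ give
\[
\sqrt{f'(-1)f'(1)}\ge\max\Big\{\frac{1+\sin y_0}{1+\sin y_1},\ \frac{1-\sin y_0}{1-\sin y_1}\Big\}.
\]
This is the estimate of~\cite{FLSV}, in the form stated in \cite[Corollary~1]{GP}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{TH_extremal}]
\emph{Uniqueness.} The set $V(\zeta_0,T)$ is compact, so $z_1\in\mathcal V(z_0,T)$, and $f$ exists by Theorem~\ref{TH_main}. The matrix $A$ is nonzero and positive semidefinite. It is not positive definite, since otherwise $z_1$ would be an interior point by~\eqref{EQ_psd}. Choose $\mu_1,\mu_2$ so that $\nu$ spans $\ker A$.

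For any $f\in\mathfrak U(T)$ with $f(z_0)=z_1$, inequality~\eqref{EQ_key} now forces
\[
E=\mu_1^2\log f'(1)=0.
\]
Hence \eqref{EQ_equality} holds, with $u$ and $v$ independent of $f$. Since $g(0)=0$ and $u'(0)=2(\mu_1+\mu_2\bar\beta_2)\ne0$, this identity determines $g$, and therefore $f$.

The only automorphism in $\mathfrak U(T)$ is $\ell^{-1}\circ(\ell+T)$, and it corresponds to $\zeta_1=\zeta_0+T$. Exclude this case from now on. Then $g$ is not a rotation, so \eqref{EQ_equality} implies $\mu_1\mu_2\ne0$. In particular, $f'(1)=1$.

\smallskip
\emph{The slit.} Since $k_{-a}=-k_a$, changing the sign of a triple $(\mu_j,\alpha_j,\beta_j)$ affects neither $u$ nor $v$. In studying these functions we may thus assume that $\mu_1,\mu_2>0$.

The points $\pm\beta_1,\pm\beta_2$ divide $\UC$ into four open arcs, on each of which $\im u$ is constant. On the arc $I$ with ends $\beta_1,\beta_2$, we have $|\im u|=\frac\pi2|\mu_1-\mu_2|$, and $\re u\to+\infty$ at both ends. So $L_u:=u(I)$ is a closed horizontal ray extending to the right, and its tip is $u(\kappa)$ for a critical point $\kappa\in I$. The formula
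\[
u'(z)=2\sum_{j=1}^2\frac{\mu_j\beta_j}{\beta_j^2-z^2}
\]
shows that $\pm\kappa$ are the only critical points and that they are simple. The arc $-I$ is mapped onto $-L_u$, and the other two arcs onto the two sides of the strip $\Sigma:=\{\omega:|\im\omega|<\frac\pi2(\mu_1+\mu_2)\}$. By the argument principle, $u$ maps $\UD$ conformally onto $\Sigma\setminus(L_u\cup-L_u)$. The two rays are disjoint because this image is connected. In the same way, $v$ maps $\UD$ conformally onto $\Sigma\setminus(L_v\cup-L_v)$.

Since $g=u^{-1}\circ v$ maps $\UD$ into but not onto itself, $L_u\subsetneq L_v$. Hence $g(\UD)=\UD\setminus(\eta\cup-\eta)$, where $\eta:=u^{-1}(L_v\setminus L_u)$ is an arc ending at $\kappa$ and disjoint from $-\eta$. Near $\kappa$ we can write $u(\kappa)-u=\psi^2$ with $\psi$ conformal. Then $\psi$ is real on $\eta$ and purely imaginary on $I$, so $\eta$ is analytic up to $\kappa$ and orthogonal to $\UC$. The same holds for $\gamma:=\{z^2:z\in\eta\}$ at $\kappa^2$, and $f(\UD)=\UD\setminus m_1^{-1}(\gamma)$.

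\smallskip
\emph{Pick functions.} The map $f$ has the form $h_1\circ P_\lambda\circ h_2$ if and only if $\gamma$ lies on a circle or line $C$ orthogonal to $\UC$. We claim that this happens exactly when $\mu_1=\mu_2$.

If $\mu_1=\mu_2$, then $L_v\subset\Real$ and $u\circ\rho=\bar u$, where $\rho$ is the reflection in the diameter bisecting $I$. As $u$ is injective, $\eta$ lies on this diameter, so $\gamma$ is radial.

Conversely, let $\gamma\subset C$. In the variable $\xi=z^2$,
\[
(\di u)^2=\bigg(\sum_{j=1}^2\frac{\mu_j\beta_j}{\beta_j^2-\xi}\bigg)^2\frac{\di\xi^2}{\xi}.
\]
This rational quadratic differential is real along $\gamma$, so it is symmetric with respect to~$C$. Its only double poles are $\beta_1^2$ and $\beta_2^2$. Their leading coefficients, which do not depend on the coordinate, are $\mu_1^2$ and $\mu_2^2$. The reflection in $C$ cannot fix both poles, because $C\cap\UC$ consists of $\kappa^2$ and just one other point. So it interchanges them, and $\mu_1=\mu_2$. This proves the claim.

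With the original signs restored, the condition is $|\mu_1|=|\mu_2|$. It says that $\ker A$ is a coordinate axis, that is, $d=0$ and $pq=0$. Equivalently, $\zeta_1=x_0+\frac T2+i\arcsin a_\pm$.
\end{proof}

\end{document}
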